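# Exact Asynchronous Capacity Under an Expected Delay Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a message arrives at a time unknown to the receiver, rate is naturally measured against the expected time from arrival to decoding. Apart from special cases, the resulting capacity has been known only through bounds. This paper determines it, at every rate, for the binary-input Gaussian channel, for on–off keying over Rayleigh fading, and for the binary symmetric channel with crossover probability at most $1/12$. One single-letter formula covers all three. For a class containing every binary symmetric channel, we give a necessary and sufficient condition for an explicit version of this formula to be exact. Where the condition fails, superposition coding does strictly better. For the Gaussian channel with real inputs, we find the minimum energy per bit at every rate and every timing uncertainty. For general discrete memoryless channels we obtain new bounds, but not the exact capacity.

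## I. Introduction

A receiver of bursty traffic has to notice a message before it can decode it. If the message can arrive at any of $A$ instants, and $\ln A$ is comparable to the message size, noticing it takes a significant share of the available time and energy. How fast, and how cheaply, can such a message be delivered?

Tchamkerten, Chandar and Wornell [2], [3] formulated the question of speed. They divide the message size by the *expected* delay to obtain a rate $R$. They then ask for the largest exponent $\alpha(R)$ such that codewords of length $n$ tolerate $A=e^{\alpha n}$. Their upper and lower bounds meet in special cases, notably when some output cannot be produced by noise. In general the bounds are far apart. For the binary symmetric channel (BSC) with crossover probability $0.05$, at its synchronous capacity, they are about $0.17$ and $0.55$.

Chandar, Tchamkerten and Tse [1] settled the question of cost, under a weaker requirement: the delay need only be small with probability tending to one. For the Gaussian channel, $B$ bits with $A=2^{\beta B}$ then cost $1+\beta$ times as much as under synchrony. Refinements of that theory appear in [4]–[6].

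The two delay criteria differ because a missed message incurs a delay of order $A$. Under an expected delay constraint, misses must therefore be about as rare as $1/A$, and so must false alarms. One has to know how well *any* code of a given rate can be told from noise when both errors are exponentially small. Wang, Chandar, Chung and Wornell [7] posed this problem and gave bounds. Weinberger and Merhav [8] found the exact performance of random constant composition codes. Nazer, Shkel and Draper [9] solved the Gaussian case in which only one of the two errors is exponentially small.

The main contribution of this paper is a set of matching converses. They determine $\alpha(R)$ for the channels listed in the abstract. In the example above the answer is about $0.51$. They also give the tradeoff between energy, expected delay and timing uncertainty on the Gaussian channel. At low rates the factor $1+\beta$ of [1] becomes
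$$1+4\beta .$$

The formula behind these results is not valid for every channel: we show that it fails for a very noisy BSC at capacity. The exact value in that regime, and for a general discrete memoryless channel (DMC), remains open.

## II. Model and Performance Criterion

The model is that of [3]. Logarithms are natural. A memoryless channel has input alphabet $\mathcal X$, output laws $Q_x$, and synchronous capacity $C>0$. An idle transmitter produces outputs with law $Q_\star$. The idle symbol $\star$ may or may not belong to $\mathcal X$. The alphabet $\mathcal X$ is finite except in Theorems 4 and 5.

A code has $M\ge2$ codewords of length $n$. The codeword of message $m$ starts at a time $\nu$ that is uniform on $\{1,\dots,A\}$, and the transmitter is idle otherwise. The receiver stops at a possibly randomized stopping time $\tau\le A+n-1$ and declares $\hat m$. With $\mathbb P_{m,t}$ denoting the law given $m$ and $\nu=t$, the error probability and the delay are
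$$P_e=\max_m\frac1A\sum_t\mathbb P_{m,t}(\hat m\ne m),\qquad \Delta=\max_m\frac1A\sum_t\mathbb E_{m,t}(\tau-t)^+ .$$

**Definition 1 (Asynchronous Capacity).** The pair $(R,\alpha)$ is achievable if there are codes, indexed by $n$, with $P_e\to0$, $\liminf(\ln M)/\Delta\ge R$ and $\liminf(\ln A)/n\ge\alpha$. The supremum of such $\alpha$ is $\alpha(R)$.

Throughout, $0<R\le C$. The set of achievable pairs is closed, by a diagonal argument.

**Definition 2 (Minimum Energy per Nat).** Let $\mathcal X=\mathbb R$, $Q_x=\mathcal N(x,1)$ and $\star=0$. Consider codes indexed by $B$ with $M=\lceil e^B\rceil$, $A=\lceil e^{\beta B}\rceil$, $\ln n=o(B)$, $P_e\to0$ and $\limsup\Delta/B\le1/R$. If $E$ is the largest codeword energy, $\mathsf k(R,\beta)$ is the infimum of $\limsup E/B$ over such codes.

We write $PW$ for the output law of a channel $W$ with input law $P$, and $D(W\|Q|P)$ for conditional divergence. The mutual information across $Q$ is $I(P)$, and
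$$\bar D(P)=\sum_xP(x)D(Q_x\|Q_\star).$$

A channel is *regular* if the laws $Q_x$, $x\in\mathcal X\cup\{\star\}$, have positive densities whose pointwise maximum $\overline Q$ and minimum $\underline Q$ satisfy
$$\int\overline Q\,(Q_\star/\underline Q)\,\big(1+\ln^2(\overline Q/\underline Q)\big)<\infty .$$
DMCs with positive entries are regular, as are the channels of Corollary 1 below.

## III. Results

For $0\le s\le1$, define
$$\Phi_s(P)=\min_W\big\{(1-s)D(PW\|Q_\star)+sD(W\|Q|P)\big\},\tag{1}$$
and let $\Phi_s^*$ be the largest value of $\Phi_s$ at a point mass. Put
$$\alpha_1(R)=\max\,\min\Big\{\delta\big(\mathbb E\bar D(P)-R\big),\ \delta\,\mathbb E\Phi_s(P)+(1-\delta)\Phi_s^*\Big\}.\tag{2}$$
The maximum is over $\delta,s\in[0,1]$ and over random input laws $P$ with $\mathbb EI(P)\ge R$. By Carathéodory's theorem, four values of $P$ suffice.

A *tilted channel* is one of the form $W_x\propto Q_x\,(Q_\star/\tilde PQ)^{1-s}$, where $\tilde P$ is an input law and $0<s<1$.

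**Theorem 1 (Asynchronous Capacity).** *For a regular channel, $\alpha(R)\ge\alpha_1(R)$. If every tilted channel is a degraded version of $Q$, then $\alpha(R)=\alpha_1(R)$.*

In (2), the first $\delta n$ symbols carry the message, and the receiver almost always stops as soon as they end. The first term limits the false alarms of this quick decision. The remaining symbols serve only to make a complete miss rare, and the second term measures detectability of the whole codeword. The idea of such a tail comes from [3]. Detection of constant composition codes is studied in [7], [8].

**Corollary 1.** *We have $\alpha(R)=\alpha_1(R)$ at every rate for:*

*(a) the Gaussian channel with any two real inputs and $\star=0$;*

*(b) on–off keying over noncoherent Rayleigh fading, where $Q_\star=Q_0$ and $Q_1$ are exponential laws with rates $\mu_0>\mu_1$.*

For a DMC, take $\delta\in[0,1]$, input laws $P,P'$ with $I(P)\ge R$, and a finite variable $U$ jointly distributed with $X\sim P$. Take test channels $W(z|u,x)$ and $W'(z|x)$ that vanish wherever $Q_x(z)$ does. Let $Y$ and $Z$ be the outputs of $Q$ and $W$, and set
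$$\begin{aligned}
J&=\min\big\{I(U,X;Z),\ I(X;Z|U)+(R-I(X;Y|U))^+,\ R\big\},\\
\mathsf F&=\delta\,[D(W\|Q_\star|P_{UX})-J]+(1-\delta)D(W'\|Q_\star|P'),\\
\mathsf M&=\delta\, D(W\|Q|P_{UX})+(1-\delta)D(W'\|Q|P'),\\
\Gamma&=\min\big\{\delta(\bar D(P)-R),\ \max(\mathsf F,\mathsf M)\big\}.
\end{aligned}$$

**Theorem 2 (Bounds for Discrete Memoryless Channels).** *For a DMC with $Q_\star>0$,*
$$\sup_{\delta,P,P'}\ \sup_U\ \min_{W(z|u,x),\,W'}\Gamma\ \le\ \alpha(R)\ \le\ \sup_{\delta,P,P'}\ \inf_{W(z|x),\,W'}\ \sup_U\ \Gamma .$$

The two sides differ only in whether the test channels may adapt to $U$. Replacing $J$ by zero on the right gives the upper bound of [3].

Next let $\mathcal X=\mathcal Y=\{0,1\}$, $\star=0$ and $q_x=Q_x(1)$, where
$$0<q_0<q_1,\qquad q_0+q_1\le1.\tag{3}$$
This class includes every BSC with crossover probability $0<\epsilon<1/2$. Write $\sigma(u)=1/(1+e^{-u})$ and $q_x=\sigma(\ell_x)$, and use $D(a\|b)$ for binary divergence. Given $p\in(0,1]$ and $s\in(0,1)$, let $\lambda>0$ be the unique solution of
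$$v=(1-p)w_0+pw_1,\qquad v=\sigma(\ell_0+s\lambda),\qquad w_x=\sigma(\ell_x-(1-s)\lambda).\tag{4}$$
Put $\mathsf F_p=D(v\|q_0)$ and $\mathsf M_p=(1-p)D(w_0\|q_0)+pD(w_1\|q_1)$.

**Theorem 3 (Binary Channels).** *Assume (3). Let $p$ be the largest value of $P(1)$ with $I(P)=R$, and let $q=(1-p)q_0+pq_1$. The equations*
$$\delta D(q\|q_0)=\delta\mathsf F_p+(1-\delta)\mathsf F_1=\delta\mathsf M_p+(1-\delta)\mathsf M_1\tag{5}$$
*have a solution $(\delta,s)\in(0,1)^2$. Let $\alpha^\circ$ be the common value. Then $\alpha(R)=\alpha^\circ$ if and only if*
$$D(w_0\|v)\le D(q_0\|q).\tag{6}$$
*In all cases $\alpha^\circ\le\alpha_1(R)\le\alpha(R)\le\alpha^\circ+\kappa$, where*
$$\kappa=\max_{0\le r\le1}\big\{D((1-r)w_0+rw_1\|v)-D((1-r)q_0+rq_1\|q)\big\}.$$

**Corollary 2.** *Under (3), $\alpha(R)=\alpha_1(R)=\alpha^\circ$ in the following cases:*

*(a) $q_1\le1/2$, at every rate;*

*(b) a BSC with $\epsilon\le1/12$, at every rate;*

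*(c) any BSC, when $R\le h\big(\sqrt\epsilon/(\sqrt\epsilon+\sqrt{1-\epsilon})\big)-h(\epsilon)$, where $h$ is binary entropy.*

*On the other hand, $\alpha(C)>\alpha_1(C)$ for a BSC with $\epsilon$ close enough to $1/2$.*

The remaining gap can be small. For $\epsilon=0.3$ and $R=C$, one finds $\alpha^\circ\approx0.050$ and $\kappa\approx0.0004$.

### Energy and delay on the Gaussian channel

Let $S=e^{2R}-1$. For $0\le s\le1$, let $b\in[s,1]$ be the positive root of $Sb^2+(1-sS)b=1$, and put
$$\phi_s=\tfrac12\big[s(1-b)S-(1-s)\ln(1+sbS)-s\ln b\big].$$

**Theorem 4 (Minimum Energy Under an Expected Delay Constraint).** *For all $R,\beta>0$,*
$$\mathsf k(R,\beta)=\frac{e^{2R}-1}{R}+\inf_{0<s<1}\frac{2\,(\beta-\phi_s/R)^+}{s(1-s)} .$$

The first term is Shannon's synchronous minimum. Timing uncertainty is therefore free exactly when $\beta\le\max_s\phi_s/R$. As $R\to0$ we have $\phi_s=O(R^2)$, so $\mathsf k\to2(1+4\beta)$. The corresponding value in [1] is $2(1+\beta)$.

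The same proof solves the Gaussian case of the miss and false alarm problem of [7]. There a slot of length $n$ contains either noise or one of $e^{nR}$ codewords of energy at most $np$. The receiver must decode with vanishing error probability.

**Theorem 5 (Miss and False Alarm Exponents).** *In the slotted Gaussian model with $R>0$, false alarm and miss exponents $a_F,a_M>0$ are achievable if and only if $p\ge S$ and, for some $s\in(0,1)$,*
$$(1-s)a_F+sa_M\le\phi_s+\tfrac12s(1-s)(p-S).$$

## IV. Proofs of Results

For events on a single block, $\mathbb P_m$ is the output law of codeword $m$. The law of pure noise is $\mathbb P_\star$. The vector $X^n$ is uniform on the code under discussion. We use four known results.

**Fact 1** ([11]). For a finite-input or Gaussian channel, suppose each of $M$ codewords of length $d$ is decoded correctly with probability at least $c$. Then
$$I(X^d;Y^d)\ge\ln M-K\sqrt{d\ln(1/c)}-\ln(1/c),$$
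where $K$ depends only on the channel.

**Fact 2** (Körner and Marton; see [10, Ch. 15]). Let $Y^d,Z^d$ be the outputs of two DMCs with input $X^d$. There is a Markov chain $U-X-(Y,Z)$, with $|\mathcal U|\le|\mathcal X|+2$ and $X$ having the average law of the $X_i$, such that
$$I(X^d;Y^d)-I(X^d;Z^d)=d\,[I(X;Y|U)-I(X;Z|U)],\qquad I(X^d;Z^d)\ge d\,I(X;Z|U).$$

**Fact 3** ([12]). A binary-input channel $W$ is a degraded version of $Q$ if, at every size, the best test between $W_0,W_1$ is no more powerful than the best test between $Q_0,Q_1$.

**Fact 4** (Girsanov's theorem, with localization and Fatou's lemma). Let $\Xi$ be a Brownian motion on a finite interval, and let $w$ be adapted with $\int|w|^2<\infty$ almost surely. For every path functional $\varphi\ge0$,
$$\mathbb E\Big[\varphi\Big(\Xi+\int_0^{\cdot} w\Big)\,e^{-\int w\cdot d\Xi-\frac12\int|w|^2}\Big]\le\mathbb E\varphi(\Xi).$$

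### A. Three lemmas

**Lemma 1.** *Let the channel be regular and $0<s<1$. For each $P$ there is a $\tilde P$ such that, with $\Lambda=\tilde PQ/Q_\star$, $N_x=\int Q_x\Lambda^{s-1}$ and $N_\star=\int Q_\star\Lambda^s$, the tilted channel $W_x=Q_x\Lambda^{s-1}/N_x$ satisfies $PW=Q_\star\Lambda^s/N_\star$. Moreover,*
$$\Phi_s(P)=-(1-s)\ln N_\star-s\sum_xP(x)\ln N_x ,\tag{7}$$
*and the objective in (1), at any channel $W'$, equals*
$$\Phi_s(P)+(1-s)D(PW'\|PW)+sD(W'\|W|P).\tag{8}$$

*Proof.* Minimize $\ln N_\star-s\sum_xP(x)\ln\tilde P(x)$ over laws $\tilde P$ on the support of $P$. The function is invariant under scaling of $\tilde P$ and blows up at the boundary. Stationarity gives $\tilde P(x)N_x=P(x)N_\star$, and hence the formula for $PW$. Now expand the two divergences in (1) around $PW$ and $W$. The terms in $\ln\Lambda$ cancel, leaving (7) and (8). ∎

We have $Q_\star/\overline Q\le\Lambda^{s-1}\le Q_\star/\underline Q$. Regularity therefore bounds the second moments of $\ln(W_x/Q_x)$ under $W_x$, and of $\ln(PW/Q_\star)$ under $PW$, uniformly over all $P$ and all tilted $W$.

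Also, $D(PW\|Q_\star)$ is $\sum_x P(x)D(W_x\|Q_\star)$ minus a mutual information, whose modulus of continuity in $P$ does not depend on $W$. Hence the objective in (1) is equicontinuous in $P$ over tilted channels. It follows that $\Phi_s(P)$ is continuous, and Lipschitz in $s$.

**Lemma 2 (From Blocks to Asynchronous Codes).** *Consider codebooks indexed by $N$, with $d\le n=O(N)$. Suppose there are disjoint sets $\mathcal D_m\subset\mathcal Y^d$ and a set $\mathcal G\subset\mathcal Y^n$ such that $\min_m\mathbb P_m(\mathcal D_m)\to1$ and*
$$\mathbb P_\star\Big(\bigcup_m\mathcal D_m\Big)+\mathbb P_\star(\mathcal G)+\max_m\mathbb P_m(\mathcal G^c)=o(1/A).$$
*Then adding a preamble of $l=\lceil\sqrt N\rceil$ symbols yields codes with $P_e\to0$ and $\Delta\le d+o(N)$.*

*Proof.* Draw the preamble $\xi_1,\dots,\xi_l$ independently and uniformly from two inputs with distinct output laws. Let $Q'$ be the average of these laws. Say that time $t$ *passes* if
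$$\prod_j(Q_{\xi_j}/Q')(Y_{t+j-1})\ge N^2,$$
with $0/0=0$. Time $\nu$ passes with probability tending to one. For $t<\nu$, the symbol $\xi_j$ is independent of $(\xi^{j-1},Y^{t+j-1})$. So the product has mean at most one, and $t$ passes with probability at most $N^{-2}$. We may thus fix a preamble for which, with probability tending to one, $\nu$ passes and no $t\in(\nu-l-n,\nu)$ does.

The receiver stops at the first time prescribed by either of two rules, or at the horizon.

- If $t\le A$ passes and the $d$ outputs following its preamble window lie in $\mathcal D_m$, stop at once and declare $m$.
- If $t\le A$ and the $n$ outputs following its preamble window lie in $\mathcal G$, stop at time $t+2(l+n)$.

Candidates $t\le\nu-l-n$ see pure noise, and trigger a rule with total probability $o(1)$. Later candidates cannot cause a stop under the second rule before time $\nu+l+n$. So with probability $1-o(1)$ the first rule decodes correctly at time $\nu+l+d-1$. Otherwise the delay is at most $2(l+n)$, unless the output of the codeword lies outside $\mathcal G$. That last event contributes $o(1)$ to $\Delta$. ∎

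**Lemma 3 (From Asynchronous Codes to Blocks).** *Consider codes indexed by $N$ with $P_e\to0$, $\Delta=O(N)$, $\ln n=o(N)$ and $\ln A\ge aN-o(N)$, where $a>0$. There are $d\le\min\{n,\Delta+o(N)\}$, a subcode of size $Me^{-o(N)}$ and a set $\mathcal G\subset\mathcal Y^n$ with these properties.*

*(i) Any subsets of the subcode of size $Me^{-o(N)}$ have $I(X^d;Y^d)\ge\ln M-o(N)$.*

*(ii) For the channels of Theorems 1 and 2, each word $x^n$ of the subcode satisfies $\sum_{i\le d}D(Q_{x_i}\|Q_\star)\ge\ln M+aN-o(N)$.*

*(iii) Both $\mathbb P_\star(\mathcal G)$ and $\mathbb P_m(\mathcal G^c)$ are at most $e^{-aN+o(N)}$, for each $m$ in the subcode.*

*Proof.* Fix a small $\eta>0$. Put $d'=\lfloor\Delta/(1-\eta)\rfloor+1$ and $d=\min(d',n)$. Stopping before the arrival causes an error with probability at least $1/2$ on average over messages. Therefore
$$\frac1A\sum_t\mathbb P_\star(\tau<t)\le2P_e.\tag{9}$$

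*Decoding.* Define
$$\varphi_{m,t}(y^d)=\mathbb P_\star\big(t\le\tau<t+d',\ \hat m=m\mid Y_t^{t+d-1}=y^d\big).$$
Then $\mathbb E_m\varphi_{m,t}$ is the $\mathbb P_{m,t}$-probability of the same event. By (9) and Markov's inequality, its average over $(m,t)$ is at least $\eta-3P_e\ge\eta/2$. The average of $\mathbb E_\star\varphi_{m,t}$ is at most $d'/(AM)$. So for some $t$, at least $\eta M/8$ messages satisfy
$$\mathbb E_m\varphi_{m,t}\ge\eta/4,\qquad\mathbb E_\star\varphi_{m,t}\le8d'/(\eta AM).\tag{10}$$
Chebyshev's inequality for $\ln(d\mathbb P_m/d\mathbb P_\star)$ turns (10) into (ii).

*Detection.* Let $H=\{\tau<A/2\}$. By (9), $\mathbb P_\star(H)\le4P_e\le1/4$. For $t\le A/4$ put
$$T_t(y^n)=\mathbb P_\star(H\mid Y_t^{t+n-1}=y^n),\qquad\mathcal G_t=\{T_t\ge1/2\}.$$
Then $\mathbb P_m(\mathcal G_t^c)\le2\mathbb P_{m,t}(H^c)\le8\,\mathbb E_{m,t}(\tau-t)^+/A$, so $\sum_t\mathbb P_m(\mathcal G_t^c)\le8\Delta$.

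Windows whose starting times agree modulo $n$ are independent under $\mathbb P_\star$. By Bessel's inequality, the variances of the corresponding $T_t$ sum to at most $\operatorname{Var}(1_H)\le1/4$. Since $\mathbb P_\star(\mathcal G_t)\le16\operatorname{Var}(T_t)$, we get $\sum_t\mathbb P_\star(\mathcal G_t)\le4n$.

Thus some $\mathcal G=\mathcal G_t$ has $\mathbb P_\star(\mathcal G)=O(n/A)$ and average miss probability $O(\Delta/A)$. Discarding at most $\eta M/16$ messages gives (iii).

By (10), maximum likelihood decoding of the remaining messages from $d$ outputs succeeds with average probability at least $\eta/4$. Keep those, a fraction at least $\eta/8$, for which it succeeds with probability at least $\eta/8$. Fact 1 gives (i). Finally let $\eta\to0$ slowly. ∎

Under Definition 1 we have $M\le2|\mathcal X|^n$ for large $n$, so $\Delta=O(n)$. Lemma 3 then applies with $N=n$ and $a=\alpha>0$. In that case $\ln M\ge Rd-o(n)$, and (ii) keeps $d/n$ away from zero.

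### B. Achievability

Suppose a code has vanishing maximal error on its first $d=\lfloor\delta n\rfloor$ symbols, whose composition tends to $P$. Intersect each decoding set with the event that $\ln(d\mathbb P_m/d\mathbb P_\star)$ is at least its mean minus $n^{2/3}$. The error still vanishes, and
$$\mathbb P_\star\Big(\bigcup_m\mathcal D_m\Big)\le Me^{-d\bar D(P)+o(n)}.$$
This accounts for the first term in (2) and in $\Gamma$. By Lemma 2, it remains to construct $\mathcal G$. We may assume that the claimed exponent is positive.

**Achievability of Theorem 1.** Split the first $d$ positions into segments according to the law of the random $P$. Use a code of rate below $R$ that has the prescribed composition on each segment. Fill the tail with a symbol attaining $\Phi_s^*$.

Let $\Lambda_i$ be the function of Lemma 1 for the composition at position $i$, and let $T=\sum_i\ln\Lambda_i(Y_i)$. The quantity $\mathbb E_me^{(s-1)T}$ does not depend on $m$. By (7),
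$$-(1-s)\ln\mathbb E_\star e^{sT}-s\ln\mathbb E_me^{(s-1)T}\tag{11}$$
equals $n$ times the second term of (2), up to $o(n)$. Take $\mathcal G=\{T\ge\ln\mathbb E_\star e^{sT}-\ln\mathbb E_me^{(s-1)T}\}$. By Chernoff's bound, the negative logarithms of both error probabilities are at least (11). ∎

**Achievability of Theorem 2.** Let $R_0=(R-I(X;Y|U))^+$. On the first $d$ positions use a superposition code of constant joint composition tending to $P_{UX}$. Give the cloud centers rate $(1-\eta)R_0$ and the satellites rate $(1-\eta)(R-R_0)$. Such codes with vanishing maximal error exist by the standard packing argument [10]. Append a fixed tail of composition tending to $P'$.

Take $a<\min_{W,W'}\Gamma$. Let $\mathcal G$ contain every output that has conditional types $(W,W')$ with $\mathsf M\le a$ relative to some codeword and its center. The miss probability is at most $e^{-na+o(n)}$.

Each such pair $(W,W')$ has $\mathsf F>a$. We bound the noise probability of the corresponding outputs in three ways: by the output type alone, by a union over centers, and by a union over codewords. These give the three entries of $J$, so the probability is at most $e^{-n\mathsf F+o(n)}$. Sum over the polynomially many types and let $\eta\to0$. ∎

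**Achievability of Theorems 4 and 5.** As in [7], [9], we use a code with a common offset. Take a code of length $d$ and rate $R'<R$, with vanishing maximal error, whose words all have energy $dS$. Prefix each word with the symbol $\sqrt{E_0}$.

Put $c=b(1+bS)=1+sbS$. The equation for $b$ is equivalent to
$$\frac sb+\frac{1-s}c=1.\tag{12}$$
Let $T=\sqrt{E_0}\,Y_0-E_0/2+\gamma|Y^d|^2$, where $2\gamma=(1-1/c)/s=(1/b-1)/(1-s)$. Gaussian integration gives
$$\mathbb E_\star e^{sT}=c^{d/2}e^{-s(1-s)E_0/2},\qquad\mathbb E_me^{(s-1)T}=b^{d/2}e^{-(1-b)dS/2-s(1-s)E_0/2}.$$
So (11) equals $d\phi_s+s(1-s)E_0/2$. A threshold test on $T$ therefore has errors at most $e^{-F}$ and $e^{-F'}$ whenever $(1-s)F+sF'$ is at most this value.

Intersect the decoding sets with the acceptance region of this test. Letting $R'\uparrow R$ gives Theorem 5. For Theorem 4, take $d=\lceil B/R'\rceil$ and $F=F'=(\beta+\eta)B$, apply Lemma 2, and let $R'\uparrow R$ and $\eta\downarrow0$. ∎

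### C. Converse of Theorem 1

We degrade the channel output symbol by symbol, adapting to the current posterior of the input. The aim is a sequence that is too likely under noise to lie in $\mathcal G$, and too likely under the codeword to lie outside it.

*Step 1: posteriors.* Apply Lemma 3 and fix $\eta>0$. Independently for each $i\le d$, let $E_i=X_i$ with probability $\rho=n^{-1/2}$, and let $E_i$ be an erasure otherwise. Let $P_i$ be the law of $X_i$ given $(Y^{i-1},E^{i-1})$. For $i>d$, let $P_i$ be the point mass at $X_i$.

The chain rule gives $I(X^d;Y^d)\le\mathbb E\sum_{i\le d}I(P_i)+\rho d\ln|\mathcal X|$. The sum is at most $n\ln|\mathcal X|$. Hence, with probability bounded away from zero,
$$\sum_{i\le d}I(P_i)\ge Rd-\eta n.\tag{13}$$

Suppose $f_i$ are uniformly bounded functions on $\mathcal X$, each determined by $(Y^{i-1},E^{i-1})$. Then, in probability,
$$\sum_{i\le d}f_i(X_i)=\sum_{i\le d}\sum_xP_i(x)f_i(x)+o(n).\tag{14}$$
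Indeed, each of the two sums differs from $\sum_i\rho^{-1}1\{E_i\text{ not erased}\}f_i(X_i)$ by a martingale of variance $O(n/\rho)$. By (14) and Lemma 3(ii), with probability tending to one,
$$\sum_{i\le d}\bar D(P_i)\ge Rd+(\alpha-\eta)n.\tag{15}$$

*Step 2: two changes of measure.* Fix an integer $k$. A *schedule* assigns to each position a value $s_i\in\{0,1/k,\dots,1\}$. Let $W_i$ be the constant channel $Q_\star$ if $s_i=0$, and $Q$ if $s_i=1$. Otherwise let $W_i$ be a tilted channel attaining $\Phi_{s_i}(P_i)$ to within $\eta$. By equicontinuity, these channels can be taken from a fixed finite family.

Produce $Z_i$ from $Y_i$ by the kernel that degrades $Q$ to $W_i$. Given $X^n$ and the past, $Z_i$ has law $W_i(\cdot|X_i)$. For $i\le d$, given only $(Y^{i-1},E^{i-1},Z^{i-1})$, it has law $P_iW_i$. Put
$$L_F=\sum_{i\le n}\ln\frac{P_iW_i(Z_i)}{Q_\star(Z_i)},\qquad L_M=\sum_{i\le n}\ln\frac{W_i(Z_i|X_i)}{Q_{X_i}(Z_i)}.$$
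Integrating out $Z_n,\dots,Z_1$ in turn gives
$$\mathbb E[1_{\mathcal G}(Z^n)e^{-L_F}]=\mathbb P_\star(\mathcal G),\qquad\mathbb E[1_{\mathcal G^c}(Z^n)e^{-L_M}]\le\max_m\mathbb P_m(\mathcal G^c).$$
By the second moment bounds and (14), $L_F$ and $L_M$ are within $o(n)$, in probability, of
$$\mathsf F=\sum_{i\le n}D(P_iW_i\|Q_\star),\qquad\mathsf M=\sum_{i\le n}D(W_i\|Q|P_i).$$
Lemma 3(iii) now shows that, with probability tending to one,
$$\max(\mathsf F,\mathsf M)\ge(\alpha-\eta)n.\tag{16}$$

*Step 3: balancing.* The posteriors $P_i$ do not depend on the schedule, so different schedules can be compared on one outcome. Divide the positions into $k$ nearly equal groups. Pass from the all-zero schedule to the all-one schedule in $k^2$ steps, raising the groups cyclically by $1/k$. Choose an outcome on which (13) and (15) hold, and (16) holds for all these schedules.

The first schedule has $\mathsf F=0$ and the last has $\mathsf M=0$. Each step changes both by $O(n/k)$. So some schedule has $\min(\mathsf F,\mathsf M)\ge(\alpha-\eta)n-O(n/k)$. Its values are all within $1/k$ of a single $s$. Therefore
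$$\alpha n\le\sum_{i\le d}\Phi_s(P_i)+(n-d)\Phi_s^*+O(\eta n+n/k).\tag{17}$$

Let $P$ be uniform on $P_1,\dots,P_d$ and let $\delta=d/n$. Inequalities (13), (15) and (17) are the conditions in (2), up to $O(\eta+1/k)$. Compactness and continuity give $\alpha\le\alpha_1(R)$. ∎

**Proof of Corollary 1.** (a) Here $\ln\Lambda$ is convex, and
$$W_x(y)\propto\exp\big(xy-y^2/2-(1-s)\ln\Lambda(y)\big).$$
Theorem 4.1 of [13] concerns two densities with 1-strongly convex potentials whose difference is $G$-Lipschitz. It states that they are at least as hard to distinguish, at every size, as $\mathcal N(0,1)$ and $\mathcal N(G,1)$. Take $G$ to be the distance between the two inputs, and apply Fact 3.

(b) Here $\psi=\Lambda^{s-1}$ is nonincreasing. The hazard rate of $W_x$ at $y$ is $\mu_x\psi(y)/\mathbb E\psi(y+\xi/\mu_x)$, where $\xi$ is a unit exponential variable. So the hazard rate of $W_1$ is at least $\mu_1/\mu_0$ times that of $W_0$. Hence
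$$W_1(Y>y)\le W_0(Y>y)^{\mu_1/\mu_0},$$
while $Q$ satisfies this with equality. Threshold tests are optimal for both channels, so Fact 3 applies. ∎

### D. Converse of Theorem 2

Apply Lemma 3, and restrict to a subcode with constant composition on the first $d$ positions and on the rest. Along a subsequence, $d/n\to\delta$ and the compositions tend to $P$ and $P'$. Properties (i) and (ii) give $I(P)\ge R$ and $\alpha\le\delta(\bar D(P)-R)$.

Fix $W(z|x)$ and $W'$ with $\mathsf M<\alpha$. Let $Z^n$ be their output on the two parts of the codeword. The law of large numbers and (iii) give $\mathbb P(Z^n\in\mathcal G)\to1$. By data processing,
$$\alpha n-o(n)\le D(P_{Z^n}\|\mathbb P_\star)\le dD(W\|Q_\star|P)+(n-d)D(W'\|Q_\star|P')-I(X^d;Z^d)+o(n).$$
By Fact 2 and (i), along a further subsequence,
$$I(X^d;Z^d)\ge d\big[I(X;Z|U)+(R-I(X;Y|U))^+\big]-o(n)$$
for some $U$. Hence $\sup_U\mathsf F\ge\alpha$. ∎

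### E. Proof of Theorem 3

Identify an input law with its value $P(1)$.

*Existence and achievability.* By Lemma 1, (4) describes the minimizer in (1). Let $\Psi(\delta)=\max_s[\delta\Phi_s(p)+(1-\delta)\Phi_s(1)]$. We have $\Psi(0)>0$. Also $\Psi(1)<D(q\|q_0)$, because
$$\Phi_s(p)\le\min\{(1-s)D(q\|q_0),\ sD(q_0\|q_1)\}.$$
So $\Psi(\delta)=\delta D(q\|q_0)$ for some $\delta\in(0,1)$. The maximizing $s$ is interior, and $\partial_s\Phi_s(p)=\mathsf M_p-\mathsf F_p$. This gives (5). Since $\bar D(p)-R=D(q\|q_0)$, any solution of (5) has $\alpha^\circ\le\alpha_1(R)$.

*Some comparisons.* The function $\sigma'(u)$ is even and decreases in $|u|$, and
$$D(\sigma(\ell\pm t)\|\sigma(\ell))=\int_0^tu\,\sigma'(\ell\pm u)\,du.\tag{18}$$
Condition (3) says that $\ell_0+\ell_1\le0$. The solution $\lambda$ of (4) increases with $p$, and equals $\ell_1-\ell_0$ at $p=1$. It follows that
$$D(w_0\|q_0)\le\mathsf M_p\le D(w_1\|q_1)\le\mathsf M_1,\qquad\mathsf F_p\le\mathsf F_1.\tag{19}$$
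We also have
$$D(w_0\|q_0)\le\mathsf F_p.\tag{20}$$
For $s\ge1/2$, this follows from (18) and $\ell_0<0$. For $s<1/2$, (18) gives $\mathsf F_1\le\mathsf M_1$. Then (5) forces $\mathsf F_p\ge\mathsf M_p$, and (19) gives (20).

*A shape property.* Write $w_r=(1-r)w_0+rw_1$, and define $q_r$ likewise. For $0\le\gamma\le1$, put
$$f_\gamma(r)=D(w_r\|q_0)+\gamma I(r).$$
Then $f_\gamma''=j_W-\gamma j_Q$, where
$$\frac1{j_W(r)}=\frac{w_r(1-w_r)}{(w_1-w_0)^2}=\Big(r+\frac{w_0}{w_1-w_0}\Big)\Big(\frac{1-w_0}{w_1-w_0}-r\Big)$$
and $j_Q$ is defined likewise.

The tilt in (4) gives $w_1/w_0>q_1/q_0$ and $(1-w_1)/(1-w_0)>(1-q_1)/(1-q_0)$. Comparing the two factors separately shows that $j_W/j_Q$ is strictly decreasing. So $f_\gamma$ is strictly convex on an initial interval and strictly concave after it, either interval possibly being empty.

Consequently, $f_\gamma$ lies below its tangent at $p$ on all of $[0,1]$ if and only if it does so at $r=0$. For $\gamma=1$, the excess over the tangent at $r$ is $D(w_r\|v)-D(q_r\|q)$. Thus (6) is equivalent to $\kappa=0$.

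*Upper bound.* In Theorem 2, consider a fraction $\delta'$ and a composition $p'$ with $I(p')\ge R$. Then $p'\le p$. If $\delta'\le\delta$, the first term of $\Gamma$ is at most $\alpha^\circ$.

Suppose $\delta'>\delta$. Take $W=(w_0,w_1)$. In the tail take $W_0'=Q_0$, and let $W_1'$ be the minimizer for $\Phi_s(1)$. By (19) and (5), $\mathsf M\le\alpha^\circ$.

Since $W$ does not depend on $u$, the first and third entries of $J$ are instances of the second, with $U$ constant and $U=X$. Put $r_U=\mathbb P(X=1|U)$, which has mean $p'$. Using $x^+\ge\gamma x$,
$$\sup_U\,[D(W\|Q_\star|p')-J]\le\sup_U\mathbb Ef_\gamma(r_U)-\gamma R.\tag{21}$$

If $f_1'(p)\ge0$, take $\gamma=1$. The tangent at $p$ then bounds (21) by $\mathsf F_p+\kappa$.

If $f_1'(p)<0$, note that $f_0'(p)>0$, and choose $\gamma$ with $f_\gamma'(p)=0$. By (20), $f_\gamma(0)\le f_\gamma(p)$. The shape property then bounds (21) by $\mathsf F_p$.

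In both cases (19) and (5) give $\mathsf F\le\alpha^\circ+\kappa$.

*Necessity of (6).* Suppose (6) fails. Let $r_U=0$ with probability $\omega$, and $r_U=p/(1-\omega)$ otherwise. For small $\omega$ we have $\mathbb Ef_1(r_U)>f_1(p)$. Equivalently, $I(U;Z)>I(U;Y)$ under the channel $(w_0,w_1)$.

Use this $U$ in the lower bound of Theorem 2, with the fraction $\delta$ and an all-one tail. The second entry of $J$ is $I(X;Z|U)+I(U;Y)$. At the minimizers of Lemma 1 this is less than $I(X;Z)$, so $\mathsf F>\alpha^\circ$.

For test channels that differ from these minimizers on an input of positive probability, use $J\le I(U,X;Z)$. Identity (8), applied with input $(U,X)$ and also to the tail, gives $(1-s)\mathsf F+s\mathsf M>\alpha^\circ$.

By compactness, $\min_{W,W'}\max(\mathsf F,\mathsf M)>\alpha^\circ$. This remains true if $\delta$ is increased slightly, which also raises the first term of $\Gamma$ above $\alpha^\circ$. Hence $\alpha(R)>\alpha^\circ$. ∎

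**Proof of Corollary 2.** Put $t=(1-s)\lambda$. Taylor's formula gives
$$D(q_0\|q)-D(w_0\|v)=\int_0^pr\,(j_Q-j_W)\,dr.\tag{22}$$
A direct computation gives
$$\frac1{j_W(r)}=r(1-r)+\frac{(1-r)\cosh^2\frac{\ell_1-t}2+r\cosh^2\frac{\ell_0-t}2}{\sinh^2\frac{\ell_1-\ell_0}2},\tag{23}$$
and $1/j_Q$ is the case $t=0$.

(a) If $\ell_1\le0$, then (23) gives $j_W\le j_Q$, so (6) holds.

For a BSC, write $\ell_1=-\ell_0=L$ and note that $p\ge1/2$. If $s>1/2$, then (18) and (19) give $\mathsf F_p>\mathsf M_p$ and $\mathsf F_1>\mathsf M_1$, contradicting (5). So $s\le1/2$.

(b) From $s\le1/2$ we get $w_1\le1-v$. Hence
$$D(w_0\|v)\le\ln\frac{1-w_0}{1-v}=\ln\Big(1+\frac{p(w_1-w_0)}{1-v}\Big)\le\ln(1+p).$$
The function $D(\epsilon\|q_r)-\ln(1+r)$ is convex and vanishes at $r=0$. At $r=1/2$ it equals $\ln(4/3)-h(\epsilon)$. This is positive because $h(1/12)<0.2869<\ln(4/3)$. So the function is positive at $r=p$.

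(c) Put $u=\tanh(t/2)/\tanh L$. By (23), the integral (22) is a positive multiple of
$$\int_0^p(2r-1+u)\,j_Q(r)\,rj_W(r)\,dr.\tag{24}$$
By (23), $rj_W(r)$ is increasing. It therefore suffices to show that $\int_0^p(2r-1+u)j_Q\,dr\ge0$.

Let $y=\sigma^{-1}(q)$. The assumption on $R$ says that $y\ge L/2$. Regarded as a function of the tilt $t$, the quantity $\sigma^{-1}((1-p)w_0+pw_1)$ has derivative at least $-1$. So $-L+s\lambda\ge y-t$, that is, $\lambda\ge L+y$. Thus $t\ge3L/4$, and concavity of $\tanh$ gives $u\ge3/8$.

Substitute $x=\sigma^{-1}(q_r)$. Then $j_Q\,dr=(1-2\epsilon)\,dx$, and $2r-1$ is an odd function of $x$ bounded by one. The integral is therefore at least
$$(1-2\epsilon)\,[\,u(L+y)-(L-y)\,]>0 .$$

For the last claim, let $p=1/2$ and $L\to0$. Linearizing (4) gives $\lambda\sim L$. By (18), both $\mathsf F_p/\mathsf M_p$ and $\mathsf F_1/\mathsf M_1$ are asymptotic to $s^2/(1-s)^2$. So (5) forces $s\to1/2$, and $u\to1/4$. The product $j_Qj_W$ is asymptotically constant in $r$, and
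$$\int_0^{1/2}r(2r-3/4)\,dr=-1/96.$$
Thus (24) is negative, and $\alpha(C)>\alpha^\circ$. At $R=C$, only $P(1)=1/2$ is admissible in (2), so (5) and (19) give $\alpha_1(C)=\alpha^\circ$. ∎

### F. Converses of Theorems 4 and 5

Consider codes indexed by $N$, with energies at most $E=O(N)$, and let $d=\Theta(N)$. Suppose that all subcodes containing a fraction $e^{-o(N)}$ of the words have $I(X^d;Y^d)\ge dR-o(N)$. Suppose also that, for some $a_F,a_M>0$,
$$\mathbb P_\star(\mathcal G)\le e^{-a_FN+o(N)},\qquad\max_m\mathbb P_m(\mathcal G^c)\le e^{-a_MN+o(N)}.$$
We show that $E\ge dS-o(N)$ and that, for some $s\in[0,1]$,
$$[(1-s)a_F+sa_M]N\le d\phi_s+\tfrac12s(1-s)(E-dS)+o(N).\tag{25}$$
The right side is $o(N)$ as $s$ tends to $0$ or $1$, so any limit point of $s$ is interior.

Theorem 5 follows by expurgation and Fact 1. Theorem 4 follows from Lemma 3 with $N=B$, after enlarging $d$ to $B/R+o(B)$ and padding the codewords with zeros if needed.

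Write a codeword as $(X,X')$ with $X\in\mathbb R^d$. Passing to a subcode, assume that $|X|^2$ and $|X'|^2$ are within one of fixed values $dS+E_0$ and $E_2$. The Gaussian capacity bound gives $E_0\ge-o(N)$. Below, estimates on random quantities hold with probability tending to one.

*Step 1: a drift of bounded energy.* We use the entropy-optimal drift of Föllmer (see [14]), relative to a Gaussian input of power $S$. Let $Y_t=tX+\Xi_t$ for $0\le t\le1$, where $\Xi$ is a Brownian motion in $\mathbb R^d$. Put
$$g_t=\frac S{1+tS},\qquad\mu_t=\mathbb E[X|Y_t]-g_tY_t.$$
By the innovations theorem, $dY_t=(g_tY_t+\mu_t)\,dt+d\tilde\Xi_t$, where $\tilde\Xi$ is a Brownian motion in the filtration of $Y$.

Fix $b\in(0,1]$. Let $p_b$ be the density of $Y_b$, and let $V=\mathcal N(0,cI)$ with $c=b(1+bS)$. This is the law that $Y_b$ would have if $\mu$ were zero. Itô's formula gives
$$\ln\frac{p_b}V(Y_b)=\int_0^b\mu\cdot d\tilde\Xi+\frac12\int_0^b|\mu|^2.\tag{26}$$
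We claim that
$$\int_0^b|\mu|^2\le\frac{bE_0}{1+bS}+o(N).\tag{27}$$

Let $L_b$ be the log-ratio of $p_b$ to the density of $\mathcal N(0,bI)$. It is $\sqrt E$-Lipschitz, so $L_b(Y_b)$ has variance $O(N)$ given $X$.

Take any subcode containing a fixed positive fraction of the words. In law, $Y_b/b$ is $Y_1$ plus independent Gaussian noise of variance $1/b-1$. So the entropy power inequality gives $I(X;Y_b)\ge\frac d2\ln(1+bS)-o(N)$ for that subcode. The mean of $L_b(Y_b)$ over the subcode is at most the divergence of its output from $\mathcal N(0,bI)$. It is therefore at most
$$\tfrac b2(dS+E_0)-\tfrac d2\ln(1+bS)+o(N).$$
Apply this to the words whose conditional mean exceeds the bound by $\eta N$. They must form a vanishing fraction. By the variance estimate, $L_b(Y_b)$ itself obeys the bound.

Finally,
$$\ln(p_b/V)(Y_b)=L_b(Y_b)+\tfrac d2\ln(1+bS)-\tfrac12g_b|Y_b|^2,$$
and $|Y_b|^2=dc+b^2E_0+o(N)$. The martingale in (26) has variance $2D(p_b\|V)=O(N)$. This proves (27).

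Now define $h$ by $h_0=0$ and $\dot h=gh+\mu$. Since $\dot g=-g^2$, we have $|\mu|^2=|\dot h|^2-\frac d{dt}(g|h|^2)$. By the Cauchy–Schwarz inequality,
$$\int_0^b|\mu|^2=\int_0^b|\dot h|^2-g_b|h_b|^2\ge\frac1{1+bS}\int_0^b|\dot h|^2.$$
Therefore
$$\int_0^b|\dot h|^2\le bE_0+o(N).\tag{28}$$

*Step 2: two changes of measure.* For $s\in[0,1]$, let $b$ be the root defined in Section III and put $\theta=s/b$. Define
$$Z_t=Y_t-(1-\theta)h_t,\qquad Z'=sX'+\Xi',$$
where $\Xi'$ is an independent standard Gaussian vector. The process $Z$ has two descriptions:
$$dZ=(gZ+\theta\mu)\,dt+d\tilde\Xi=\big(X-(1-\theta)\dot h\big)\,dt+d\Xi.$$

By Fact 4, removing the drift $\theta\mu$ from the first description gives $Z_b$ the law $V$. Removing the drift $-(1-\theta)\dot h$ from the second gives it the law $W_X=\mathcal N(bX,bI)$ conditionally on $X$. The stochastic integrals involved are $o(N)$, and the drift energies are bounded by (27) and (28).

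To pass from these two laws to the channel laws, use
$$\ln\frac V{Q_\star}(z)=-\frac d2\ln c+\frac12\Big(1-\frac1c\Big)|z|^2,$$
$$\ln\frac{W_x}{Q_x}(z)=-\frac d2\ln b-\frac12\Big(\frac1b-1\Big)|z|^2+\frac{1-b}2|x|^2.$$
The tail $Z'$ is integrated out first, conditionally on the codeword, by shifting its mean to $0$ or to $X'$. Define
$$\begin{aligned}
\mathsf F_s&=\frac{\theta^2bE_0}{2(1+bS)}+\ln\frac V{Q_\star}(Z_b)+\frac{s^2E_2}2,\\
\mathsf M_s&=\frac{(1-\theta)^2bE_0}2+\ln\frac{W_X}{Q_X}(Z_b)+\frac{(1-s)^2E_2}2.
\end{aligned}$$
We have shown that, on an event $\Omega$ of probability tending to one,
$$\begin{aligned}
\mathbb E\big[1_\Omega1_{\mathcal G}(Z_b,Z')e^{-\mathsf F_s-o(N)}\big]&\le\mathbb P_\star(\mathcal G),\\
\mathbb E\big[1_\Omega1_{\mathcal G^c}(Z_b,Z')e^{-\mathsf M_s-o(N)}\big]&\le\max_m\mathbb P_m(\mathcal G^c).
\end{aligned}$$
Hence, for each fixed $s$ and $\eta>0$,
$$\mathsf F_s\ge(a_F-\eta)N\quad\text{or}\quad\mathsf M_s\ge(a_M-\eta)N.\tag{29}$$

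In the combination $(1-s)\mathsf F_s+s\mathsf M_s$, the terms in $|Z_b|^2$ cancel by (12). The two drift terms add up to $s(b-s)E_0/2$, again by (12). The two log-ratios contribute $d\phi_s+s(1-b)E_0/2+O(1)$. Thus
$$(1-s)\mathsf F_s+s\mathsf M_s=d\phi_s+\tfrac12s(1-s)(E_0+E_2)+O(1).\tag{30}$$

*Step 3: balancing.* Let $s$ range over $\{0,1/k,\dots,1\}$, and take $\eta<\min(a_F,a_M)$. The processes $Y$ and $h$ do not depend on $s$. At $s=0$ we have $\theta=0$ and $c=1$, so $\mathsf F_0=0$. At $s=1$ we have $b=\theta=1$, so $\mathsf M_1=0$. By (29), there are adjacent grid points $s,s'$ with
$$\mathsf M_s\ge(a_M-\eta)N,\qquad\mathsf F_{s'}\ge(a_F-\eta)N.$$

The parameters $b$, $c$ and $\theta$ are smooth in $s$. By (28) at $b=1$, the vectors $Z_b$ built for $s$ and $s'$ have norm $O(\sqrt N)$ and differ by $O(\sqrt{N/k})$. So $|\mathsf F_s-\mathsf F_{s'}|=O(N/\sqrt k)$. Substitute into (30), and let $\eta\to0$ and $k\to\infty$ slowly. This proves (25). ∎
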